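\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title{\large\bf Optimal Decay Rates and Convergent Normal Forms for\\ Differential Systems with Nonuniform Dichotomy Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study normal forms of $\dot x=A(t)x+f(t,x)$ in $\R^n$ with respect to the nonuniform dichotomy spectrum of the linear part. Let $\varrho$ be the exponent of nonuniformity. If the Taylor coefficients of $f$ of degree $s$ are $O(e^{-(s+1)\varrho|t|})$, then the nonresonant terms of every degree can be removed by a transformation with bounded coefficients. This rate is optimal for every $s$, and $\varrho$ need not be small. The finite jet theorem of X.~Zhang requires faster decay and reaches only a degree limited by $\varrho$. We then prove theorems of Poincar\'e--Dulac and Sternberg--Chen type at the optimal rate. If $\varrho$ is replaced by any larger number in the decay condition, an analytic system has a convergent normalization whatever its spectrum is. Finally we find the optimal growth of the normalization when $f$ does not decay.
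\end{abstract}

\section{Introduction and statement of the main results}

Near an equilibrium of an autonomous system, the nonresonant Taylor terms can be removed by a formal change of variables. The Poincar\'e--Dulac theorem and the theorems of Sternberg \cite{St} and Chen \cite{Ch} give conditions under which the change can be made analytic or smooth. For nonautonomous systems and the uniform dichotomy spectrum, the finite jet theory is due to Siegmund \cite{Si}, the analytic theory in the Poincar\'e domain to Wu and Li \cite{WL}, and the Sternberg theorem to Cuong, Doan and Siegmund \cite{CDS}.

The nonuniform dichotomy spectrum was introduced by Zhang \cite{Zh} and by Chu et al.\ \cite{CL}, and Zhang used it to obtain normal forms of finite order. Song \cite{So} considered difference systems. Casta\~neda and Jara \cite{CJ} extended Siegmund's theorem to general growth rates and discussed the difficulties of the nonuniform case. Dragi\v cevi\'c, Zhang and Zhang \cite{DZZ} obtained differentiable linearizations under spectral gap conditions; see \cite{BDZ,DS} for more general dichotomies. For nonuniform contractions in ergodic theory, smooth normal forms on shrinking neighborhoods are constructed in \cite{KS}. Here we determine the optimal decay hypothesis in Zhang's theorem, remove its restriction on the order, and pass from jets to analytic and smooth normalizations.

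Let $A$ be continuous on $\R$ and let $\Phi(t,u)$ be the evolution operator of
\begin{equation}\label{lin}
\dot x=A(t)x,\qquad x\in\R^n .
\end{equation}
We always assume \emph{nonuniformly bounded growth}, that is, $\|\Phi(t,u)\|\le Ke^{K|t-u|+K|u|}$ for some $K$. A number $\gamma$ lies outside the \emph{nonuniform dichotomy spectrum} $\Sigma$ if there are projections $Q(t)$ with $Q(t)\Phi(t,u)=\Phi(t,u)Q(u)$, and constants $K\geq1$, $\mu,\nu\ge0$, $\alpha<-\mu$, $\beta>\nu$, such that
\begin{equation}\label{dich}
\begin{aligned}
\|\Phi(t,u)Q(u)\|&\le Ke^{(\gamma+\alpha)(t-u)+\mu|u|}&&\text{for }t\ge u,\\
\|\Phi(t,u)(I-Q(u))\|&\le Ke^{(\gamma+\beta)(t-u)+\nu|u|}&&\text{for }t\le u.
\end{aligned}
\end{equation}
We use the spectral theorem of \cite{Zh,Sil} in the following form. The spectrum is a union $[a_1,b_1]\cup\dots\cup[a_m,b_m]$ of $m$ disjoint compact intervals, listed from left to right, with $1\le m\le n$. The projection in \eqref{dich} depends only on the component of $\R\setminus\Sigma$ that contains $\gamma$. The resulting projections $0=Q_0,Q_1,\dots,Q_m=I$ have increasing images and decreasing kernels. Put
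\[
P_i=Q_i-Q_{i-1},\quad W_i(t)=\operatorname{Im}P_i(t),\quad \Phi_i(t,u)=\Phi(t,u)P_i(u),\quad \ell_i(v)=\max\{a_iv,b_iv\}.
\]

For $\e,\varrho\ge0$ we call $(\e,\varrho)$ \emph{admissible} if, for some $K$ and all $i,t,u$,
\begin{equation}\label{adm}
\|\Phi_i(t,u)\|\le K\exp\big(\ell_i(t-u)+\e|t-u|+\varrho\min\{|t|,|u|\}\big).
\end{equation}
We call $\varrho$ \emph{admissible} if $(\e,\varrho)$ is admissible for every $\e>0$. This is no restriction on \eqref{lin}. By Proposition \ref{p:adm}, $(\e,\varrho)$ is admissible when $\varrho$ is the largest of the exponents $\mu,\nu$ of dichotomies taken within $\e$ of the spectral intervals, which is the constant $\varrho$ of \cite{Zh}. Moreover every $\varrho>\max_i(b_i-a_i)$ is admissible.

Our definition of $\Sigma$ is that of \cite{Sil}. In \cite{Zh} one more inequality is imposed on the exponents, which can only enlarge $\Sigma$. The difference is immaterial, because the proofs of Theorems \ref{t1}--\ref{t4} work for any compact intervals and any complementary invariant projections satisfying \eqref{adm}. In particular, for the block diagonal systems of \cite{Zh} one may use the spectra of the blocks and the coordinate projections.

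Now consider
\begin{equation}\label{sys}
\dot x=A(t)x+f(t,x),\qquad |x|<r_0,\qquad f(t,0)=0,\quad Df(t,0)=0.
\end{equation}
Here $D$ is the derivative in $x$, and a map is $C^k$ if its $x$-derivatives up to order $k$ are continuous in $(t,x)$. We write $f_s(t)$ for the Taylor term of degree $s$. A homogeneous polynomial is identified with its symmetric multilinear form, and $\|\cdot\|$ is the Euclidean operator norm of that form.

For $\tau\in\Z_+^m$ with $|\tau|\ge2$, a polynomial has \emph{type} $(\tau,j)$ at time $t$ if it takes values in $W_j(t)$ and is homogeneous of degree $\tau_i$ in $P_i(t)x$ for each $i$. The type is \emph{resonant} if
\[
\Delta_{\tau j}:=\operatorname{dist}\big([a_j,b_j],\,[\tau\cdot a,\tau\cdot b]\big)=0,
\]
where $\tau\cdot a=\sum\tau_ia_i$ and $\tau\cdot b=\sum\tau_ib_i$. A \emph{transformation} is a change of variables $x=y+h(t,y)$, $h=O(|y|^2)$, which is continuously differentiable in $t$. It is a \emph{normalization} if the nonlinear Taylor terms of the new system are all resonant. Since the flow itself linearizes \eqref{sys} if arbitrary growth in $t$ is allowed, the content of a normal form theorem lies in the bounds on $h$.

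Our first result concerns jets.

\begin{theorem}\label{t1}
Let $2\le N<\infty$ and let $f$ be $C^{N+1}$. Let $(\e,\varrho)$ be admissible, with $(|\tau|+1)\e<\Delta_{\tau j}$ for all nonresonant types with $|\tau|\le N$. Assume that
\begin{equation}\label{dec}
\|f_s(t)\|\le C_se^{-(s+1)\varrho|t|}\qquad\text{for }2\le s\le N .
\end{equation}
\begin{itemize}
\item[$(a)$] There is a transformation with $h=h_2+\dots+h_N$ which takes \eqref{sys} to
\begin{equation}\label{nf}
\dot y=A(t)y+g(t,y)+O(|y|^{N+1}),\qquad g=g_2+\dots+g_N,
\end{equation}
where $h$ has only nonresonant terms, $g$ has only resonant terms, and all $h_s(t)$, $g_s(t)$ are bounded on $\R$. The remainder is uniform in $t$ if $D^{N+1}f$ is bounded.
\item[$(b)$] If $e^{(s+1)\varrho|t|}\|f_s(t)\|\to0$ as $|t|\to\infty$ for $2\le s\le N$, then $h_s(t)\to0$ and $g_s(t)\to0$.
\item[$(c)$] If $\varrho$ is admissible, $f$ is $C^\infty$ and \eqref{dec} holds for all $s$, then $(a)$ holds for $N=\infty$, with formal series $h$ and $g$.
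\end{itemize}
\end{theorem}

In \cite[Theorem 4]{Zh} the matrix $A$ is block diagonal, and $\sigma_0/\varrho>4$ is assumed, where $\sigma_0$ is the least of the rates $-\alpha,\beta$. The degree reached is $N=2k-5$ with $3<k<\sigma_0/\varrho$, and the factor $s+1$ in \eqref{dec} is replaced by
\[
(s-1)k-\frac{(s+3)(s-2)}2=s+1+\frac{(s-1)(N+1-s)}2 .
\]
The proof there uses dichotomies within $\Delta_{\tau j}/(2|\tau|+2)$ of the spectral intervals, so that result is contained in $(a)$ and $(b)$. It is useful that Theorem \ref{t1} needs no block diagonalization, because a nonuniform kinematic similarity may change the spectrum \cite{GJ}.

Analytic and $C^\infty$ normalizations are described in \cite{Zh} as ``nearly impossible'' to obtain. The next two theorems provide them.

\begin{theorem}\label{t2}
Let $\varrho$ be admissible and $\varrho'\ge\varrho$. Assume that $f=\sum_{s\ge2}f_s$ with
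\begin{equation}\label{adec}
\|f_s(t)\|\le C^se^{-(s+1)\varrho'|t|}\qquad\text{for all }s\ge2 .
\end{equation}
\begin{itemize}
\item[$(a)$] If $\Sigma\subset(-\infty,0)$ or $\Sigma\subset(0,\infty)$, then the normalization of Theorem \ref{t1}$(c)$ satisfies $\|h_s(t)\|\le C_1^s$. Hence it converges on a ball independent of $t$. The normal form is a polynomial.
\item[$(b)$] If $\varrho'>\varrho$ and $\Sigma$ is arbitrary, then there is a normalization $h$, with normal form $\dot y=A(t)y+g(t,y)$, such that each $h_s$ and $g_s$ is bounded on $\R$ and, for every $\e>0$,
\begin{equation}\label{aconc}
\|h_s(t)\|+\|g_s(t)\|\le\big(C_\e e^{\e|t|}\big)^s\qquad\text{for all }s\ge2 .
\end{equation}
If $(0,\varrho)$ is admissible, then \eqref{aconc} also holds with $\e=0$.
\end{itemize}
\end{theorem}

Statement $(b)$ has no small divisor condition and allows infinitely many resonances. For constant linear parts, the fact that decay in time can replace a nonresonance condition was shown by Fortunati and Wiggins \cite{FW}. Our proof must also handle the resonant terms which remain in the normal form and cause a loss of derivatives.

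A transformation is \emph{uniformly $C^k$} if it is defined on a ball independent of $t$ and each $D^sh$ with $s\le k$ is bounded in $(t,y)$. For $k\ge2$, inverses and compositions of such transformations are of the same kind on smaller balls. Put
\[
c=\min\{|\lambda|:\lambda\in\Sigma\},\qquad M=\max\{|\lambda|:\lambda\in\Sigma\}.
\]

\begin{theorem}\label{t3}
Let $\varrho$ be admissible, let $2\le N\le\infty$, and let $f$ be $C^{N+1}$ with
\begin{equation}\label{sdec}
\|D^sf(t,x)\|\le C_se^{-(s+1)\varrho|t|}\qquad\text{for }|x|<r_0\text{ and all integers }2\le s\le N+1 .
\end{equation}
Let $g$ be the polynomial or series given by Theorem \ref{t1}.
\begin{itemize}
\item[$(a)$] If $c>0$, $k\ge2$ and $(2k+1)M/c<N+1<\infty$, then a uniformly $C^k$ transformation takes \eqref{sys} to $\dot y=A(t)y+g(t,y)$, with no remainder.
\item[$(b)$] If $N=\infty$, then a uniformly $C^\infty$ transformation takes \eqref{sys} to a system whose nonlinear part has Taylor series $g$.
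\item[$(c)$] If $N=\infty$ and $c>0$, then any two such systems with the same $A$ and $g$ are related by a uniformly $C^\infty$ transformation. If moreover $g$ is a polynomial, such a transformation takes \eqref{sys} to $\dot y=A(t)y+g(t,y)$.
\end{itemize}
\end{theorem}

If there are no resonances, then $c>0$ and $g=0$, so $(c)$ gives a $C^\infty$ linearization on a fixed ball. The equations $\dot x=0$ and $\dot x=e^{-1/x^2}$ show that $c>0$ is needed in $(c)$.

When $f$ decays more slowly, or not at all, the normalization may grow. In the next theorem the case $\theta=\varrho$ is that of a bounded nonlinearity.

\begin{theorem}\label{t4}
Let $\varrho$ be admissible, $\theta\ge0$ and $2\le N<\infty$. Let $f$ be $C^{N+1}$ with $\|D^sf(t,x)\|\le Ce^{(\theta-\varrho)|t|}$ for $|x|<r_0$ and $2\le s\le N+1$.
\begin{itemize}
\item[$(a)$] There is a polynomial transformation, invertible on a neighborhood $|y|<re^{-(\varrho+\theta)|t|}$, which takes \eqref{sys} to a system \eqref{nf} where $g$ contains only types with $\Delta_{\tau j}\le(|\tau|-1)\theta$. On this neighborhood, for $2\le s\le N$,
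\begin{equation}\label{grow}
\|D^sh(t,y)\|\le C'e^{(s\varrho+(s-1)\theta)|t|}.
\end{equation}
\item[$(b)$] If $k\ge2$ and $(N+1)(c-\theta)>(2k+1)(M+\theta)$, then a $C^k$ transformation on a neighborhood of the same form takes \eqref{sys} to $\dot y=A(t)y+g(t,y)$ and satisfies \eqref{grow} for $2\le s\le k$.
\end{itemize}
\end{theorem}

Our last result shows that these exponents cannot be improved.

\begin{theorem}\label{t5}
\begin{itemize}
\item[$(a)$] Let $\varrho>0$, $\delta\in\R$, and let $r\ge2$, $q\ge1$ be integers. Put $s=1+q(r-1)$ and assume that $\kappa:=s\varrho+q(\varrho-\delta)>0$. There is a system \eqref{sys} with $A$ smooth and diagonal, $\Sigma\subset(-\infty,0)$, no resonances, $(0,\varrho)$ admissible, $f=f_r$ and $\|f_r(t)\|\le Ce^{-\delta|t|}$, such that every normalization up to degree $s$ satisfies
\[
\limsup_{t\to\infty}e^{-\kappa t}\max_{2\le k\le s}\|h_k(t)\|>0 .
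\]
\item[$(b)$] Theorem \ref{t2}$(b)$ is false in general for $\varrho'=\varrho$. For $\varrho'>\varrho$, there need not exist a normalization with bounded coefficients which converges on a ball independent of $t$.
\end{itemize}
\end{theorem}

Taking $q=1$ in $(a)$, we see that Theorem \ref{t1} fails if, for a single degree $s$, the rate $(s+1)\varrho$ is replaced by any smaller number. The same is true of Theorems \ref{t2}$(a)$ and \ref{t3}$(b)$. Taking $r=2$ and $\delta=\varrho-\theta$, we see that the exponent in \eqref{grow} is optimal for every $s$. We do not claim optimality for the relation between $N$ and $k$, or for the gap $(|\tau|-1)\theta$ in Theorem \ref{t4}.

The main device is a pair of time dependent norms. The larger one, used for the values of nonlinear maps, is a Lyapunov norm as in Pesin theory \cite{BV}. The smaller one, used for their arguments, comes from the dual construction. Maps which are bounded from the smaller norm to the larger one are preserved both by substitution and by solving the homological equation. Hence the loss caused by nonuniformity does not accumulate from one degree to the next.

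Section \ref{s2} contains the proofs of Theorems \ref{t1} and \ref{t2}, Section \ref{s3} those of Theorems \ref{t3} and \ref{t4}, and Section \ref{s4} the examples. Constants denoted by $C$ never depend on time.

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s2}

\subsection{Adapted pairs of norms}

\begin{proposition}\label{p:adm}
\begin{itemize}
\item[$(a)$] Let $\e>0$. For each $i$ choose points of $[a_i-\e,a_i)$ and of $(b_i,b_i+\e]$ in the gaps adjacent to $[a_i,b_i]$. If $\varrho$ is at least as large as all the exponents $\mu,\nu$ in \eqref{dich} at these points, then $(\e,\varrho)$ is admissible.
\item[$(b)$] Every $\varrho>\max_i(b_i-a_i)$ is admissible.
\end{itemize}
\end{proposition}

\begin{proof}
$(a)$ Let $t\ge u$. Since $\alpha<-\mu$,
\[
\alpha(t-u)+\mu|u|\le\mu(|u|-|t-u|)\le\varrho\min\{|t|,|u|\}.
\]
Hence $\Phi(t,u)Q_i(u)$ and $\Phi(t,u)Q_{i-1}(u)$ are both bounded by the right side of \eqref{adm}, and their difference is $\Phi_i(t,u)$. For $t\le u$ use $\beta>\nu$ and $P_i=(I-Q_{i-1})-(I-Q_i)$ in the same way.

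$(b)$ Apply $(a)$ to the two factors of $\Phi_i(t,u)=\Phi_i(t,0)\Phi_i(0,u)$. The minimum in \eqref{adm} vanishes for both. Since $\ell_i(v)=\frac12(a_i+b_i)v+\frac12(b_i-a_i)|v|$ and $|t|+|u|\le|t-u|+2\min\{|t|,|u|\}$, we obtain \eqref{adm} with $b_i-a_i+2\e$ in place of $\varrho$, for every $\e>0$.
\end{proof}

A family of norms $|\cdot|_t$ on $\R^n$ is \emph{$\e$-adapted} if $|x|_t=\sum_i|P_i(t)x|_t$ and
\begin{equation}\label{adapt}
|\Phi(t,u)x|_t\le e^{\ell_i(t-u)+\e|t-u|}|x|_u\qquad\text{for }x\in W_i(u),\ t,u\in\R .
\end{equation}
By \eqref{adapt} such a family is continuous in $t$. An \emph{$\e$-adapted pair} consists of two such families with $|\cdot|_t^-\le|\cdot|_t^+$. Given a pair and an $s$-linear map $p$, put
\[
\|p\|_t=\sup\{|p(x_1,\dots,x_s)|^+_t:\ |x_1|^-_t,\dots,|x_s|^-_t\le1\}.
\]
Since $|\cdot|^-_t\le|\cdot|_t^+$, inserting $p'$ into one argument of $p$ gives a map of norm at most $\|p\|_t\|p'\|_t$. Symmetrization does not increase the norm.

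\begin{lemma}\label{l:norms}
Let $(\e,\varrho)$ be admissible and $0\le\zeta\le\e$. There is an $(\e-\zeta)$-adapted pair with
\begin{equation}\label{cmp}
C^{-1}e^{-(\varrho+\zeta)|t|}|x|\le|x|^-_t\le e^{\zeta|t|}|x|,\qquad e^{-\zeta|t|}|x|\le|x|^+_t\le Ce^{(\varrho+\zeta)|t|}|x| .
\end{equation}
Consequently, for every $s$-linear $p$,
\begin{equation}\label{cmp2}
e^{-(s+1)\zeta|t|}\|p\|\le\|p\|_t\le C^{s+1}e^{(s+1)(\varrho+\zeta)|t|}\|p\| .
\end{equation}
For $\zeta=0$ we call it the \emph{standard $\e$-pair}. If $\e'\le\e$ and $(\e',\varrho)$ is admissible, then $\|p\|_t$ for the standard $\e$-pair is at most twice $\|p\|_t$ for the standard $\e'$-pair.
\end{lemma}

\begin{proof}
The functions $\omega_i(v)=\ell_i(v)+(\e-\zeta)|v|$ are subadditive. Define
\begin{align*}
n_t(x)&=\sum_i\sup_{u\in\R}e^{-\omega_i(u-t)-\zeta|u|}|\Phi_i(u,t)x|,\\
|x|_t^-&=\frac1m\sum_i\inf\Big\{\sum_ke^{\omega_i(t-u_k)+\zeta|u_k|}|\xi_k|:\ P_i(t)x=\sum_k\Phi_i(t,u_k)\xi_k\Big\},
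\end{align*}
where the infimum is over finite families $(u_k,\xi_k)\in\R\times\R^n$. Put $|x|_t^+=n_t(x)+|x|^-_t$.

The choice $u=t$ gives $n_t(x)\ge e^{-\zeta|t|}|x|$. The single term $(u_1,\xi_1)=(t,x)$ gives $|x|^-_t\le e^{\zeta|t|}|x|$. From \eqref{adm} and $|t-u|\le|t|+|u|$ we get
\[
\|\Phi_i(u,t)\|\le Ke^{(\varrho+\zeta)|t|}e^{\omega_i(u-t)+\zeta|u|},\qquad
\|\Phi_i(t,u)\|\le Ke^{(\varrho+\zeta)|t|}e^{\omega_i(t-u)+\zeta|u|}.
\]
The first estimate gives $n_t(x)\le mKe^{(\varrho+\zeta)|t|}|x|$, and the second gives $|x|\le mKe^{(\varrho+\zeta)|t|}|x|_t^-$. So we have norms satisfying \eqref{cmp}.

In both definitions the $i$th summand is a norm of $P_i(t)x$. Inequality \eqref{adapt}, with $\e-\zeta$ in place of $\e$, follows for $n_t$ from $\omega_i(v-u)\le\omega_i(v-t)+\omega_i(t-u)$. For $|\cdot|_t^-$, apply $\Phi(t,u)$ to a representation of $x$ at time $u$ and use $\omega_i(t-u_k)\le\omega_i(t-u)+\omega_i(u-u_k)$.

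Finally, for $\zeta=0$ we have $n_t\le|\cdot|_t^+\le2n_t$. Moreover $n_t$ is nonincreasing and $|\cdot|^-_t$ is nondecreasing in $\e$. This proves the last assertion.
\end{proof}

\subsection{The homological equation}

A homogeneous polynomial $p$ of degree $s$ is the sum of its components $p^{\tau j}$ of type $(\tau,j)$, $|\tau|=s$. For $x_k\in W_{i_k}(t)$, the value $p^{\tau j}(x_1,\dots,x_s)$ is $P_j(t)p(x_1,\dots,x_s)$ if each $i$ occurs $\tau_i$ times among the $i_k$, and is zero otherwise. For a set $\cS$ of types, let $\Pi_\cS p$ be the sum of the components with types in $\cS$.

The operator $(\Psi(t,u)p)(x)=\Phi(t,u)p(\Phi(u,t)x)$ preserves types. Let $\|\Psi^{\tau j}(t,u)\|$ be its norm on type $(\tau,j)$, from $\|\cdot\|_u$ to $\|\cdot\|_t$. The nonresonant types form two sets,
\[
\cN_+=\{(\tau,j):\tau\cdot a>b_j\},\qquad \cN_-=\{(\tau,j):\tau\cdot b<a_j\}.
\]
Put $I_{\tau j}(t)=(-\infty,t]$ on $\cN_+$ and $I_{\tau j}(t)=[t,\infty)$ on $\cN_-$.

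\begin{lemma}\label{l:ker}
For an $\e$-adapted pair and $p$ of degree $s$ the following hold.
\begin{itemize}
\item[$(a)$] $\|\Pi_\cS p\|_t\le\|p\|_t\le m\max_{\tau,j}\|p^{\tau j}\|_t$.
\item[$(b)$] $\|\Psi^{\tau j}(t,u)\|\le e^{-(\Delta_{\tau j}-(s+1)\e)|t-u|}$ if $(\tau,j)$ is nonresonant, $|\tau|=s$ and $u\in I_{\tau j}(t)$.
\item[$(c)$] Let $\psi$ have Lipschitz constant $L$. Multiplying both norms by $e^{\psi(t)}$ gives an $(\e+L)$-adapted pair. It multiplies $\|p\|_t$ by $e^{-(s-1)\psi(t)}$, and $\|\Psi^{\tau j}(t,u)\|$ by $e^{-(s-1)(\psi(t)-\psi(u))}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|\cdot|^-_t$ is the sum of the norms of the components, the supremum defining $\|p\|_t$ may be taken over vectors $x_k\in W_{i_k}(t)$. Since $|\cdot|^+_t$ has the same property, $(a)$ follows. By \eqref{adapt},
\[
\log\|\Psi^{\tau j}(t,u)\|\le\ell_j(t-u)+\sum_i\tau_i\ell_i(u-t)+(s+1)\e|t-u| .
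\]
The first two terms add up to $(b_j-\tau\cdot a)(t-u)$ for $u\le t$, and to $(a_j-\tau\cdot b)(t-u)$ for $u\ge t$. This gives $(b)$. Statement $(c)$ is immediate from the definitions.
\end{proof}

Put $\cL h=\partial_th+Dh\,A(t)y-A(t)h$. The transformation $x=y+h$ takes \eqref{sys} to $\dot y=A(t)y+g$ exactly when
\begin{equation}\label{conj}
(I+Dh)g=f(t,y+h)-\cL h .
\end{equation}
In degree $s$ this reads $\cL h_s+g_s=F_s$, where $F_s$ is the part of degree $s$ of $f(t,y+h)-Dh\,g$. It involves only those $h_r,g_r$ with $r<s$. Let $\cS\subset\cN_+\cup\cN_-$ be the set of types to be removed. As in \cite{Si,Zh}, we solve the equation by
\begin{equation}\label{rec}
g_s=F_s-\Pi_\cS F_s,\qquad
h_s^{\tau j}(t)=\begin{cases}\displaystyle\pm\int_{I_{\tau j}(t)}\Psi(t,u)F_s^{\tau j}(u)\,du,&(\tau,j)\in\cS\cap\cN_\pm,\\ 0,&(\tau,j)\notin\cS.\end{cases}
\end{equation}
Indeed $\cL$ annihilates $t\mapsto\Psi(t,u)p$, so $\cL h_s=\Pi_\cS F_s$ whenever the integrals converge absolutely. The recursion \eqref{rec} does not involve any norms. We may therefore estimate its solution in several different pairs.

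\begin{proposition}\label{p:rec}
Fix an adapted pair, a continuous function $w>0$ and $2\le N\le\infty$. Assume that for all integers $2\le s\le N$ and all $t$,
\[
\|f_s(t)\|_t\le d_sw(t),\qquad \int_{I_{\tau j}(t)}\|\Psi^{\tau j}(t,u)\|w(u)\,du\le B_s\quad\text{for }(\tau,j)\in\cS,\ |\tau|=s .
\]
\begin{itemize}
\item[$(a)$] The recursion \eqref{rec} is well defined up to degree $N$, and there are constants $K_s$ with
\[
\|h_s(t)\|_t\le K_s,\qquad \|g_s(t)\|_t\le K_sw(t),\qquad\|\cL h_s(t)\|_t\le K_sw(t).
\]
\item[$(b)$] If $N=\infty$, $d_s\le d^s$ and $B_s\le B/s$, then we may take $K_s=C^s$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\phi_s=\sup_t\|F_s(t)\|_t/w(t)$. If $\phi_s<\infty$, then Lemma \ref{l:ker}$(a)$ shows that the integrals in \eqref{rec} converge, that $\|h_s\|_t\le mB_s\phi_s$, and that $\|g_s\|_t$ and $\|\cL h_s\|_t$ are at most $\phi_sw(t)$. Write $[\,\cdot\,]_s$ for the coefficient of $z^s$. The definition of $F_s$ gives
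\begin{equation}\label{maj}
\phi_s\le\sum_{k=2}^sd_k\Big[\Big(z+\sum_{r=2}^{s-1}mB_r\phi_rz^r\Big)^k\Big]_s+\sum_{r=2}^{s-1}rmB_r\phi_r\phi_{s+1-r}.
\end{equation}
This proves $(a)$ by induction.

For $(b)$, put $B'=mB$ and $v(z)=\sum_{s\ge2}\phi_sz^{s-1}$. By \eqref{maj}, the series $v$ is dominated coefficientwise by $\Theta(z,v(z))$, where
\[
\Theta(z,v)=\frac{d^2z(1+B'v)^2}{1-dz(1+B'v)}+B'v^2 .
\]
Since $\Theta(0,0)=\partial_v\Theta(0,0)=0$, the equation $\bar v=\Theta(z,\bar v)$ has a solution which is analytic near $0$ and has $\bar v(0)=0$. The coefficient of $z^l$ in $\Theta(z,v(z))$ is a polynomial with nonnegative coefficients in the coefficients of $v$ of order less than $l$. By induction $\bar v$ dominates $v$. Thus $\phi_s\le C^s$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Take the standard $\e$-pair, $\cS=\cN_+\cup\cN_-$ and $w=1$. By \eqref{dec} and \eqref{cmp2}, each $\|f_s(t)\|_t$ is bounded. By Lemma \ref{l:ker}$(b)$ and the choice of $\e$, the kernels of degree at most $N$ decay exponentially in $|t-u|$. Proposition \ref{p:rec}$(a)$ shows that $h_s$, $g_s$ and $\cL h_s$ are bounded in $\|\cdot\|_t$. By \eqref{cmp2} they are bounded in $\|\cdot\|$.

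Thus $y+h(t,y)$ is a diffeomorphism on a ball independent of $t$. The nonlinear part of the new system is
\begin{equation}\label{G}
G=(I+Dh)^{-1}\big(f(t,y+h)-\cL h\big).
\end{equation}
By \eqref{conj} its Taylor polynomial of degree $N$ is $g$. If $D^{N+1}f$ is bounded, then so are the lower derivatives of $f$, and hence so is $D^{N+1}G$ on a fixed ball. This proves $(a)$.

In $(b)$ we have $\|f_s(t)\|_t\to0$. Every term of $F_s$ contains a factor $f_k$, or a factor $g_r$ with $r<s$. So $\|F_s(t)\|_t\to0$ and $\|g_s(t)\|_t\to0$ by induction. Dominated convergence in \eqref{rec} then gives $\|h_s(t)\|_t\to0$.

For $(c)$, apply $(a)$ for each $N$ with a suitable $\e=\e_N$, and recall that \eqref{rec} does not depend on $\e$. \qed

\medskip
By the last assertion of Lemma \ref{l:norms}, in case $(c)$ each of $h_s$, $g_s$, $\cL h_s$ is bounded for \emph{every} standard $\e$-pair with $\e>0$. We use this in Section \ref{s3}.

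\subsection{Proof of Theorem \ref{t2}}

$(a)$ Here $\Delta_{\tau j}\ge c|\tau|-M$ with $c>0$. So only finitely many types are resonant, and there is $\e>0$ with $\Delta_{\tau j}\ge2(|\tau|+1)\e$ for all nonresonant types. For the standard $\e$-pair and $w=1$, the hypotheses of Proposition \ref{p:rec}$(b)$ hold with $B=1/\e$. The claim follows from \eqref{cmp2}.

The terms $\cL h_s$ also have geometric bounds, so the series $h$ can be differentiated term by term in $t$. Hence \eqref{conj} holds as an identity between functions. The same remark applies to both steps below.

$(b)$ We remove first $\cN_-$ and then $\cN_+$. In each step all integrals run in one direction of time. This allows us to gain a derivative from a time dependent radius, as in the abstract Cauchy--Kovalevskaya theorem.

Apply \eqref{rec} to $f$ with $\cS=\cN_-$, and call the result $\tilde h,\tilde g$. Then apply \eqref{rec} to $\tilde g$ with $\cS=\cN_+$, and call the result $\hat h,g$. Put $h=\hat h+\tilde h(t,y+\hat h)$. Up to any given degree, Proposition \ref{p:rec}$(a)$ applies to both steps, with $w=1$ and a standard pair with small parameter. So all these series are well defined and have bounded coefficients.

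\emph{The series $g$ is resonant.} It has no types in $\cN_+$. We show that its types lie in the complement $\mathcal M=\{(\tau,j):\tau\cdot b\ge a_j\}$ of $\cN_-$. The types of $\tilde g$ lie in $\mathcal M$, and those of $\hat h$ lie in $\cN_+$. Inserting a term of type $(\tau',i)$ into one argument of a term of type $(\tau,j)$ gives zero if $\tau_i=0$. Otherwise it gives the type $(\tau'',j)$ with $\tau''=\tau-e_i+\tau'$. If $(\tau,j)\in\mathcal M$ and $(\tau',i)\in\cN_+$, then
\[
\tau''\cdot b\ge\tau\cdot b-b_i+\tau'\cdot a>\tau\cdot b\ge a_j .
\]
By repeating this, all types of $\tilde g(t,y+\hat h)$ lie in $\mathcal M$. If $(\tau,j)\in\cN_+$ and $(\tau',i)\in\mathcal M$, then
\[
\tau''\cdot b\ge(\tau-e_i)\cdot a+a_i=\tau\cdot a>b_j\ge a_j .
\]
So the types of $D\hat h\,g_r$ lie in $\mathcal M$ whenever those of $g_r$ do. By induction on $s$, the types of $F_s$ and $g_s$ in the second step lie in $\mathcal M$.

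\emph{Convergence.} Given $\e$, put $\zeta=\frac12\min\{\e,\varrho'-\varrho\}$. Lemma \ref{l:norms}, with both parameters equal to $\zeta$, gives a $0$-adapted pair. This includes the case $\e=0$ when $(0,\varrho)$ is admissible. By \eqref{adec} and \eqref{cmp2},
\[
\|f_s(t)\|_t\le C^sw(t),\qquad w(t)=e^{-(\varrho'-\varrho)|t|}.
\]
The function $\psi(t)=\int_0^tw$ is bounded, Lipschitz and increasing. For $\cS=\cN_\pm$, multiply both norms by $e^{\pm\psi(t)}$. This changes the norm of a form of degree $s$ by a factor between $C^{-s}$ and $C^s$. By Lemma \ref{l:ker}$(b)$ and $(c)$, in the new pair
\[
\int_{I_{\tau j}(t)}\|\Psi^{\tau j}(t,u)\|w(u)\,du\le\int_{I_{\tau j}(t)}e^{-(s-1)|\psi(t)-\psi(u)|}\psi'(u)\,du\le\frac1{s-1}\le\frac2s
\]
for $(\tau,j)\in\cS$, $|\tau|=s$.

Applied to the first step, Proposition \ref{p:rec}$(b)$ gives $\|\tilde h_s\|_t\le C^s$ and $\|\tilde g_s\|_t\le C^sw(t)$. Hence it also applies to the second step, and gives the same bounds for $\hat h_s$ and $g_s$. A composition of convergent majorant series converges, so $\|h_s\|_t\le C^s$. Now \eqref{aconc} follows from \eqref{cmp2}, because $(s+1)\zeta\le s\e$. \qed

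\section{Proof of Theorems \ref{t3} and \ref{t4}}\label{s3}

\subsection{Preparation to the proofs}

Fix an $\e$-adapted pair. In this section $|x|_t$ stands for $|x|^-_t$. For $2\le k\le\infty$, let $\B^k$ be the set of $C^k$ maps $F(t,x)=O(|x|^2)$, defined on $\{|x|_t<r\}$ for some $r>0$, such that $\|D^aF(t,x)\|_t$ is bounded in $(t,x)$ for each integer $0\le a\le k$. For $a=0$ this norm is $|F(t,x)|^+_t$. The bounds for $a=0,1$ follow from the bound for $a=2$.

If $F,h\in\B^k$, then $F(t,y+h)\in\B^k$ by the chain rule, because the derivatives of $y+h$ are bounded with respect to $|\cdot|_t$. If $h\in\B^{k+1}$, then also $E=(I+Dh)^{-1}F\in\B^k$. To see this, shrink $r$ so that $\|Dh\|_t\le1/2$, differentiate $E=F-Dh\,E$, and use induction on the order. On such a domain $y+h$ is a diffeomorphism onto its image. In particular, for $G$ as in \eqref{G},
\begin{equation}\label{closed}
f\in\B^{N+1}\ \text{ and }\ h,\cL h\in\B^\infty\quad\Longrightarrow\quad G\in\B^{N+1}.
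\end{equation}

We need smooth cutoff functions. Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1/3]$ and $0$ on $[2/3,\infty)$. By John's ellipsoid theorem, for each $l\in\Z$ there is a quadratic form $q^l$ with $|x|_l^2\le q^l(x)\le n|x|_l^2$. Let $\varsigma\ge0$ be smooth and supported in $(-1,1)$, with $\sum_l\varsigma(t-l)=1$. Put
\[
q_t(x)=\sum_l\varsigma(t-l)\,q^l(\Phi(l,t)x),\qquad
\dot q_t(x)=\sum_l\varsigma'(t-l)\,q^l(\Phi(l,t)x).
\]
Then $\dot q_t=\partial_tq_t+Dq_t\,A(t)x$, and \eqref{adapt} gives
\begin{equation}\label{q}
C^{-1}|x|_t^2\le q_t(x)\le C|x|_t^2,\qquad|\dot q_t(x)|\le C|x|_t^2 .
\end{equation}

The next two lemmas are versions of Borel's construction.

\begin{lemma}\label{l:borel}
If $\|h_s(t)\|_t$ and $\|\cL h_s(t)\|_t$ are bounded for each $s\ge2$, then there is a transformation with $h,\cL h\in\B^\infty$, whose Taylor series are $\sum h_s$ and $\sum\cL h_s$ respectively.
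\end{lemma}

\begin{proof}
Put $h=\sum_s\chi(\lambda_s^2q_t(y))h_s(t,y)$ with constants $\lambda_s\ge1$. We have
\[
\cL\big(\chi(\lambda_s^2q_t)h_s\big)=\chi(\lambda_s^2q_t)\,\cL h_s+\lambda_s^2\chi'(\lambda_s^2q_t)\,\dot q_t\,h_s .
\]
By \eqref{q} and scaling, the $a$th derivatives of the $s$th term and of its image under $\cL$ have norm at most $C_{a,s}\lambda_s^{a-s}$. Choose $\lambda_s$ so that this is at most $2^{-s}$ for all $a<s$. Then both series converge with all their $y$-derivatives, uniformly in $\|\cdot\|_t$. The series of $t$-derivatives therefore converges locally uniformly, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:ext}
If $f$ satisfies \eqref{sdec}, then on $|x|<r_0/2$ it agrees with a map which belongs to $\B^{N+1}$ for every standard pair.
\end{lemma}

\begin{proof}
The forms $e^{(s+1)\varrho|t|}f_s(t)$ are bounded. As above, choose $\lambda_s$ so that each $z$-derivative of
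\[
S(t,z)=\sum_{s=2}^N\chi(\lambda_s^2|z|^2)e^{(s+1)\varrho|t|}f_s(t,z)
\]
is bounded on $\R\times\R^n$. Then $T(t,x)=e^{-\varrho|t|}S(t,e^{-\varrho|t|}x)$ satisfies \eqref{sdec} on all of $\R^n$ and has the same $N$-jet as $f$. Let $2\le s\le N+1$. By Taylor's formula, all derivatives of $f-T$ of order at most $s$ are $O(e^{-(s+1)\varrho|t|})$ on $|x|<r_0$. Hence $T+\chi(|x|^2/r_0^2)(f-T)$ satisfies \eqref{sdec} on all of $\R^n$. By \eqref{cmp2} it belongs to $\B^{N+1}$.
\end{proof}

We now remove flat terms. We use the deformation method (see \cite{BLW}) and the classical splitting of a flat term into two parts, one for each direction of time \cite{St}. What has to be checked is that all estimates hold from $|\cdot|^-_t$ to $|\cdot|^+_t$.

\begin{proposition}\label{p:flat}
Let $\e<c$, and let $F_0,F_1\in\B^{N+1}$ have the same $N$-jet at $x=0$. Assume either that $2\le k<\infty$, $N<\infty$ and $(N+1)(c-\e)>(2k+1)(M+\e)$, or that $k=N=\infty$. Then a transformation with $h\in\B^k$ takes $\dot x=A(t)x+F_1(t,x)$ to $\dot y=A(t)y+F_0(t,y)$.
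\end{proposition}

\begin{proof}
Choose $0<c'<c-\e$ and $M'>M+\e$ with
\begin{equation}\label{gap}
(N+1)c'>(2k+1)M' .
\end{equation}
If $k=N=\infty$, the estimates below are to be read for every finite $k$, with a finite $N$ satisfying \eqref{gap}. The objects constructed and their domains do not depend on that choice.

Write $x=x'+x''$, where $x'$ and $x''$ are the sums of the components $P_i(t)x$ over the negative and the positive spectral intervals. By \eqref{q} there is $\Lambda\ge1$ such that $q_t(\xi)\le2q_t(\xi_1)$ implies $|\xi|_t\le\Lambda|\xi_1|_t$.

Multiply $F_0$ and $F_1$ by $\chi(\lambda^2q_t(x))$ with $\lambda$ large. They are then defined for all $x$, their derivatives are globally bounded in $\|\cdot\|_t$, and $\|DF_i\|_t\le\eta$ with $\eta=O(1/\lambda)$. We arrange that
\[
M+\e+\eta\le M',\qquad(2\Lambda+1)\eta\le c-\e-c' .
\]
Put $R=F_1-F_0$ and $F_\sigma=F_0+\sigma R$ for $0\le\sigma\le1$. Let $\varphi_\sigma(u,t,x)$ be the value at time $u$ of the solution of $\dot x=Ax+F_\sigma$ which equals $x$ at time $t$. All estimates below are uniform in $\sigma$.

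\emph{Step 1. Derivatives of the flow.} In each of the two norms, $\Phi(u,t)$ has operator norm at most $e^{(M+\e)|u-t|}$, and $DF_\sigma$ has operator norm at most $\eta$. By Gronwall's inequality, $D\varphi_\sigma(u,t,x)$ has norm at most $e^{M'|u-t|}$, both from $|\cdot|^-_t$ to $|\cdot|^-_u$ and from $|\cdot|^+_t$ to $|\cdot|^+_u$. For $2\le a\le N+1$ we claim that
\begin{equation}\label{flow}
|D^a\varphi_\sigma(u,t,x)(\xi_1,\dots,\xi_a)|^+_u\le Ce^{aM'|u-t|}|\xi_1|_t\cdots|\xi_a|_t .
\end{equation}
Indeed, $D^a\varphi_\sigma$ solves the variational equation with zero initial value. Its forcing term is a sum of expressions $D^bF_\sigma(D^{a_1}\varphi_\sigma,\dots,D^{a_b}\varphi_\sigma)$ with $b\ge2$ and orders $a_1+\dots+a_b=a$. By induction, at time $v$ the forcing term has norm at most $Ce^{aM'|v-t|}$ from $|\cdot|_t^-$ to $|\cdot|^+_v$. Integrating against $e^{M'|u-v|}$ between $t$ and $u$ gives \eqref{flow}.

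\emph{Step 2. Decay in cones.} Along a solution $x(t)$, by \eqref{adapt}, the upper right Dini derivative of $|x'|_t$ is at most $-(c-\e)|x'|_t+\eta|x|_t$. The lower right Dini derivative of $|x''|_t$ is at least $(c-\e)|x''|_t-\eta|x|_t$. Hence the upper right derivative of $V=2\Lambda|x'|_t-|x''|_t$ is at most
\[
-c'(2\Lambda|x'|_t+|x''|_t)\le-c'V .
\]
We always have $V\le2\Lambda|x|_t$, and $V\ge|x|_t/2$ on the cone $|x''|_t\le\Lambda|x'|_t$. Therefore
\begin{equation}\label{cone}
|x(u)|_u\le4\Lambda e^{-c'|u-t|}|x(t)|_t
\end{equation}
if $u\ge t$ and $|x''(u)|_u\le\Lambda|x'(u)|_u$. Reversing time, \eqref{cone} also holds if $u\le t$ and $|x'(u)|_u\le\Lambda|x''(u)|_u$.

\emph{Step 3. The infinitesimal conjugacy.} Put
\[
R_1=\chi\Big(\frac{q_t(x'')}{q_t(x')+q_t(x'')}\Big)R,\qquad R_2=R-R_1,
\]
with value zero at $x=0$. Then $R_1$ is supported in $|x''|_t\le\Lambda|x'|_t$, and $R_2$ in $|x'|_t\le\Lambda|x''|_t$. The scalar factor is homogeneous of degree zero, and by \eqref{q} its $a$th derivative is $O(|x|_t^{-a})$ with respect to $|\cdot|_t$. So $R_1,R_2$ are $C^N$, and
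\begin{equation}\label{R}
\|D^aR_i(t,x)\|_t\le C|x|_t^{N+1-a}\qquad\text{for }a\le N .
\end{equation}
Writing $z=\varphi_\sigma(u,t,x)$, define
\[
Z_\sigma(t,x)=\int_{-\infty}^t(D\varphi_\sigma)(t,u,z)R_2(u,z)\,du-\int_t^\infty(D\varphi_\sigma)(t,u,z)R_1(u,z)\,du .
\]

An $x$-derivative of order $a\le k$ of either integrand is a finite sum of terms of the following form. The map $D^{d}R_i(u,z)$ is inserted into one argument of $(D^{1+b}\varphi_\sigma)(t,u,z)$, where $b+d\le a$. The $b+d$ remaining arguments are derivatives of $\varphi_\sigma(u,t,x)$ of total order $a$. Such a term vanishes unless $z$ lies in the support of $R_i(u,\cdot)$, and then \eqref{cone} applies. By Step 1 and \eqref{R}, its norm $\|\cdot\|_t$ is at most
\[
C|x|_t^{N+1-d}\exp\Big(\big[(1+b+a)M'-(N+1-d)c'\big]|u-t|\Big).
\]
Here we used the bound of $D\varphi_\sigma$ in the larger norm if $b=0$, and \eqref{flow} if $b\ge1$. Since $c'\le M'$, the square bracket is at most $(2k+1)M'-(N+1)c'$, which is negative. So $Z_\sigma$ is well defined for all $x$, its $x$-derivatives up to order $k$ are continuous in $(\sigma,t,x)$, and
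\begin{equation}\label{Z}
\|D^aZ_\sigma(t,x)\|_t\le C|x|_t^{N+1-a}\qquad\text{for }|x|_t\le1,\ a\le k .
\end{equation}
If $x=x(t)$ is a solution, then $z=x(u)$ does not depend on $t$. Hence $v(t)=Z_\sigma(t,x(t))$ satisfies
\begin{equation}\label{var}
\dot v=\big(A(t)+DF_\sigma(t,x(t))\big)v+R(t,x(t)).
\end{equation}

\emph{Step 4. The conjugacy.} For fixed $t$ solve $\partial_\sigma H_\sigma=Z_\sigma(t,H_\sigma)$ with $H_0(t,y)=y$. By \eqref{Z} and Gronwall's inequality there is $r>0$, independent of $t$, such that for $|y|_t<r$ the solution stays in $|x|_t\le1$ for $0\le\sigma\le1$. Its $y$-derivatives up to order $k$ are bounded with respect to $|\cdot|_t$. By \eqref{Z} and the chain rule,
\[
h:=H_1-y=\int_0^1Z_\sigma(t,H_\sigma)\,d\sigma\in\B^k .
\]

Fix $t_0$ and $|y|_{t_0}<r$, and put $x_\sigma(t)=\varphi_\sigma(t,t_0,H_\sigma(t_0,y))$. Both $\partial_\sigma x_\sigma(t)$ and $Z_\sigma(t,x_\sigma(t))$ solve \eqref{var}, and they agree at $t=t_0$. So they agree for all $t$. By uniqueness for the equation in $\sigma$,
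\[
\varphi_1(t,t_0,H_1(t_0,y))=H_1(t,\varphi_0(t,t_0,y))
\]
whenever the right side is defined. Thus $H_1$ maps solutions to solutions. The same identity shows that $H_1$ is continuously differentiable in $t$. Finally we shrink $r$ so that the cutoff equals $1$ on the domain and on its image.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

We use a standard $\e$-pair. By Lemma \ref{l:ext} we may assume that $f\in\B^{N+1}$. By \eqref{cmp} and \eqref{cmp2}, the set $|y|_t<r$ contains the Euclidean ball of radius $r$, and $\|\cdot\|\le\|\cdot\|_t$. So every transformation with $h\in\B^k$ is uniformly $C^k$.

$(a)$ Choose $\e$ so small that it satisfies the conditions of Theorem \ref{t1} and of Proposition \ref{p:flat}. By the proof of Theorem \ref{t1}, the polynomials $h$, $\cL h$ and $g$ lie in $\B^\infty$. By \eqref{closed}, the transformed nonlinearity $G$ lies in $\B^{N+1}$, and its $N$-jet is $g$. Apply Proposition \ref{p:flat} with $F_0=g$ and $F_1=G$, and compose the two transformations.

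$(b)$ Fix any $\e>0$. By the remark after the proof of Theorem \ref{t1}, Lemma \ref{l:borel} applies to the formal normalization. By \eqref{closed}, the resulting transformation gives $G\in\B^\infty$. By \eqref{conj} and \eqref{G}, the Taylor series of $G$ is $g$.

$(c)$ Take $\e<c$ in the proof of $(b)$. Two systems with the same $g$ yield two elements of $\B^\infty$ with the same Taylor series, and Proposition \ref{p:flat} applies with $k=N=\infty$. If $g$ is a polynomial, then $g\in\B^\infty$, and we may take $F_0=g$. \qed

\subsection{Proof of Theorem \ref{t4}}

We use the rescaling familiar from Pesin charts. Start from a standard $\e$-pair and replace both of its norms by $|x|_t:=e^{\theta|t|}|x|_t^+$. The new pair is $(\e+\theta)$-adapted, and
\begin{equation}\label{pes}
e^{\theta|t|}|x|\le|x|_t\le Ce^{(\varrho+\theta)|t|}|x| .
\end{equation}
The set $|x|_t<r_0$ lies in the domain of $f$. On it $\|D^sf\|_t\le Ce^{(2-s)\theta|t|}\le C$ for $2\le s\le N+1$, so $f\in\B^{N+1}$.

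Let $\cS$ consist of the types with $\Delta_{\tau j}>(|\tau|-1)\theta$. Apply Lemma \ref{l:ker}$(b)$ to the pair $(|\cdot|^+,|\cdot|^+)$, and then Lemma \ref{l:ker}$(c)$ with $\psi=\theta|t|$. For $(\tau,j)\in\cS$, $|\tau|=s$ and $u\in I_{\tau j}(t)$ we get
\[
\|\Psi^{\tau j}(t,u)\|\le e^{-(\Delta_{\tau j}-(s-1)\theta-(s+1)\e)|t-u|}.
\]
For small $\e$ these kernels decay exponentially for all $s\le N$. Proposition \ref{p:rec}$(a)$ with $w=1$ gives polynomials $h,\cL h,g\in\B^\infty$, where $g$ has no types in $\cS$.

Under the hypothesis of $(b)$, and for small $\e$, Proposition \ref{p:flat} applies with $\e+\theta$ in place of $\e$. Together with \eqref{closed} it removes the remainder, and the composed transformation again has $h\in\B^k$. In both cases \eqref{pes} turns the domain $|y|_t<r$ and the bounds on $\|D^sh\|_t$ into the stated neighborhood and \eqref{grow}. \qed

\section{Proof of Theorem \ref{t5}}\label{s4}

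\subsection{Proof of statement $(a)$}

Let $n=q+1$. Choose smooth $1$-periodic functions $\phi_1,\dots,\phi_n$ with values in $[0,1]$ and disjoint supports, vanishing near the integers, such that $\phi_k=1$ on an open interval $J_k\subset(0,1)$. Fix $L>4\varrho+\kappa$ and put
\[
\lambda_k=-(2n+1-k)L,\qquad v_k(t)=\varrho|t|\phi_k(|t|),\qquad E_k(t)=\lambda_kt-v_k(t).
\]
The system is given by
\[
A=\operatorname{diag}(\dot E_1,\dots,\dot E_n),\qquad f(t,x)=e^{-\delta|t|}\sum_{k=1}^qx_1^{r-1}x_k\,e_{k+1}.
\]

We first check the linear part. We have
\begin{equation}\label{v}
|v_k(t)-v_k(u)|\le\varrho\max\{|t|,|u|\}\le\varrho|t-u|+\varrho\min\{|t|,|u|\}.
\end{equation}
So the growth is nonuniformly bounded. Moreover \eqref{dich} holds, with $\mu=\nu=\varrho$ and a coordinate projection, whenever $|\gamma-\lambda_k|>2\varrho$ for all $k$. The rank of this projection increases by one as $\gamma$ passes each $\lambda_k$. Hence $m=n$, the $P_k$ are the coordinate projections, and $[a_k,b_k]\subset[\lambda_k-2\varrho,\lambda_k+2\varrho]$.

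By Proposition \ref{p:adm}$(a)$ with one of the two times equal to zero, every limit point of $E_k(t)/t$ as $t\to\pm\infty$ lies in $[a_k,b_k]$. These limit points include $\lambda_k-\varrho$ and $\lambda_k+\varrho$. Now \eqref{v} shows that $(0,\varrho)$ is admissible. There are no resonances, because $\tau\cdot b\le2\lambda_n+4\varrho<\lambda_1-2\varrho$ for $|\tau|\ge2$.

Let $h$ be a normalization up to degree $s$. Then $g=0$, and $\cL h=f(t,y+h)$ up to that degree. We may assume that $h_2,\dots,h_s$ are $O(e^{\kappa t})$ as $t\to\infty$, since otherwise there is nothing to prove. The coefficient $\xi$ of $y^\tau e_j$ in $h$ satisfies $\dot\xi=\dot\Gamma\xi+F$, where $\Gamma=E_j-\sum\tau_iE_i$ and $F$ is the corresponding coefficient of $f(t,y+h)$. For $t\ge0$ we have $\Gamma(t)\ge(2L-\varrho)t$, so $\xi e^{-\Gamma}\to0$. Hence
\[
\xi(t)=-\int_t^\infty e^{\Gamma(t)-\Gamma(u)}F(u)\,du .
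\]
In particular the first component of $h$ vanishes up to degree $s$.

Put $s_k=1+(k-1)(r-1)$ and $\Gamma_k=E_k-s_kE_1$. Let $\xi_k$ be the coefficient of $y_1^{s_k}e_k$ in $y+h$. Then $\xi_1=1$, and the forcing term for $\xi_{k+1}$ is $e^{-\delta|t|}\xi_k$. Since $\Gamma_1=0$, for $t\ge0$ we obtain
\[
|\xi_n(t)|=e^{\Gamma_n(t)}\int_{t<u_q<\dots<u_1}\ \prod_{k=1}^qe^{(\Gamma_k-\Gamma_{k+1})(u_k)-\delta u_k}\,du_1\cdots du_q,
\]
where $\Gamma_k-\Gamma_{k+1}=E_k+(r-1)E_1-E_{k+1}$.

Let $l$ be a large integer and $t\in l+J_1$. Restrict the integral to $u_k\in l+q+1-k+J_{k+1}$. This set has positive measure independent of $l$, and on it all the times are $l+O(1)$. The terms containing the $\lambda_k$ cancel up to $O(1)$. We have $v_1(t)=\varrho t$ and $v_n(t)=0$, while $v_{k+1}(u_k)=\varrho u_k$ and $v_k(u_k)=v_1(u_k)=0$. Therefore
\[
|\xi_n(t)|\ge C^{-1}e^{(s\varrho+q(\varrho-\delta))l}=C^{-1}e^{\kappa l}.
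\]
Since $s_n=s$, the function $\xi_n$ is a coefficient of $h_s$. This proves $(a)$. \qed

\subsection{Proof of statement $(b)$}

For $\lambda\notin\mathbb Q(\sqrt2)$ consider
\[
\dot x_1=(1-\dot v(t))x_1,\qquad\dot x_2=-\sqrt2\,x_2,\qquad\dot x_3=\lambda x_3+w(t)\sum_{p+q\ge2}x_1^px_2^q,
\]
where $v=0$ or $v=\log(1+t^2)$. In both cases $|v(t)-v(u)|\le\log(2+2(t-u)^2)$. So $\Sigma=\{1,-\sqrt2,\lambda\}$, there are no resonances, and $\varrho=0$ is admissible.

Every nonzero solution of the homogeneous equation for a coefficient of $h$ is unbounded on $\R$. Hence a normalization with bounded coefficients is unique, and the first two components of $h$ vanish. If $\Delta=p-q\sqrt2-\lambda>0$, its coefficient of $y_1^py_2^qe_3$ is
\[
\xi_{pq}(t)=\int_{-\infty}^te^{-\Delta(t-u)+p(v(t)-v(u))}w(u)\,du .
\]

First take $v=0$ and $w=1$, which is the classical small divisor example. Then \eqref{adec} holds with $\varrho'=\varrho=0$, and $\xi_{pq}=1/\Delta$. By Baire's theorem we can choose $\lambda$ so that $0<\Delta<1/(p+q)!$ for infinitely many $(p,q)$. The normalization then diverges for every $t$.

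Next take $v=\log(1+t^2)$, and let $w\ge0$ be continuous, not identically zero, and supported in $[0,1]$. Then \eqref{adec} holds for every $\varrho'$. For each large $q$ there is $p\ge q$ with $0<\Delta<1$. For these $(p,q)$ and $t\ge1$,
\[
\xi_{pq}(t)\ge e^{-t}\Big(\frac{1+t^2}2\Big)^{(p+q)/2}\int_0^1w(u)\,du .
\]
So the radius of convergence at time $t$ is $O(1/t)$ as $t\to\infty$. \qed

\begin{thebibliography}{99}\small

\bibitem{BDZ} L. Backes, D. Dragi\v cevi\'c and W. Zhang, Smooth linearization of nonautonomous dynamics under general dichotomic behaviour, arXiv:2605.04184.

\bibitem{BLW} A. Banyaga, R. de la Llave and C. E. Wayne, Cohomology equations near hyperbolic points and geometric versions of Sternberg linearization theorem, J. Geom. Anal. 6 (1996), 613--649.

\bibitem{BV} L. Barreira and C. Valls, Stability of Nonautonomous Differential Equations, Lecture Notes in Math. 1926, Springer, 2008.

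\bibitem{CJ} \'A. Casta\~neda and N. Jara, A generalization of Siegmund's normal forms theorem to systems with $\mu$-dichotomies, arXiv:2312.04544.

\bibitem{Ch} K. T. Chen, Equivalence and decomposition of vector fields about an elementary critical point, Amer. J. Math. 85 (1963), 693--722.

\bibitem{CL} J. Chu, F.-F. Liao, S. Siegmund, Y. Xia and W. Zhang, Nonuniform dichotomy spectrum and reducibility for nonautonomous equations, Bull. Sci. Math. 139 (2015), 538--557.

\bibitem{CDS} L. V. Cuong, T. S. Doan and S. Siegmund, A Sternberg theorem for nonautonomous differential equations, J. Dynam. Differential Equations 31 (2019), 1279--1299.

\bibitem{DS} D. Dragi\v cevi\'c and C. M. Silva, Nonuniform dichotomies via time rescaling, arXiv:2610.18329.

\bibitem{DZZ} D. Dragi\v cevi\'c, W. Zhang and W. Zhang, Smooth linearization of nonautonomous differential equations with a nonuniform dichotomy, Proc. London Math. Soc. 121 (2020), 32--50.

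\bibitem{FW} A. Fortunati and S. Wiggins, Integrability and strong normal forms for non-autonomous systems in a neighbourhood of an equilibrium, arXiv:1601.00431.

\bibitem{GJ} C. A. Gallegos and N. Jara, Spectrum invariance dilemma for nonuniformly kinematically similar systems, arXiv:2401.10398.

\bibitem{KS} B. Kalinin and V. Sadovskaya, Normal forms for non-uniform contractions, J. Mod. Dyn. 11 (2017), 341--368.

\bibitem{Si} S. Siegmund, Normal forms for nonautonomous differential equations, J. Differential Equations 178 (2002), 541--573.

\bibitem{Sil} C. M. Silva, Nonuniform $\mu$-dichotomy spectrum and kinematic similarity, J. Differential Equations 375 (2023), 618--652; arXiv:2205.07391.

\bibitem{So} N. Song, Normal forms for nonautonomous nonlinear difference systems under nonuniform dichotomy spectrum; cited as reference 31 of arXiv:2501.04676.

\bibitem{St} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, Amer. J. Math. 80 (1958), 623--631.

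\bibitem{WL} H. Wu and W. Li, Poincar\'e type theorems for non-autonomous systems, J. Differential Equations 245 (2008), 2958--2978.

\bibitem{Zh} X. Zhang, Nonuniform dichotomy spectrum and normal forms for nonautonomous differential systems, J. Funct. Anal. 267 (2014), 1889--1916. Theorem numbers refer to arXiv:1407.7927.

\end{thebibliography}

\end{document}
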